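\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\cG{{\mathcal G}}
\def\cJ{{\mathcal J}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cW{{\mathcal W}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\HF}{HF}

\title[Geometric dimension growth in every codimension]{Geometric dimension growth in every codimension}
\author{Claude}
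\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an irreducible projective variety of dimension $m$ and degree $d\ge2$ over $\CC(t)$, and let $X(b)$ be the space of its points of height less than $b$. Buggenhout, Hendel and Vermeulen proved that $\dim X(b)\le mb$, and that for $d\ge 6$ the number of irreducible components of dimension $mb$ is $O(d^7)$. We determine this number exactly in every degree. For $d\ge3$ it is zero or one.

We also bound the number of components of every smaller dimension. For $d\ge3$ there are at most $C^c d^{1+\lceil c/b\rceil}$ components of dimension $mb-c$, where $C$ depends only on $\min(m,c)$. Examples show that the power of $d$ is optimal for $c\le(m-1)b$ and for $c=mb$, and that exponential growth in $c$ occurs. The main tool is a B\'ezout theorem for $X(b)$ in which the usual exponent of $d$ is divided by $b$.
\end{abstract}
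\maketitle

\section{Introduction}

The dimension growth conjecture predicts that an irreducible variety $X\subset\PP^n_\QQ$ of dimension $m$ and degree $d\ge2$ has $O_{n,d,\varepsilon}(B^{m+\varepsilon})$ rational points of height at most $B$. For $d\ne3$ this is a theorem of Heath-Brown, Browning and Salberger \cite{HB,BHS,Sal}, and a proof for $d=3$ is given in a recent preprint of Huang and Liu \cite{HL}. For hypersurfaces of degree $d\ge4$, Binyamini, Cluckers and Kato \cite{BCK} obtained the bound $O_n(d^2B^m(\log B)^{O(1)})$.

Buggenhout, Hendel and Vermeulen \cite{BHV} introduced a geometric counterpart of this problem. For a variety $X\subset\PP^n$ over $\CC(t)$, let $X(b)$ be the set of points of $X$ whose coordinates can be taken to be polynomials of degree less than $b$. This is a constructible set over $\CC$. Its dimension plays the role of the exponent of $B$, and its number of irreducible components plays the role of the implied constant. The main results of \cite{BHV}, Theorems 1 and 2 there, say that
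\[
\dim X(b)\le mb
\]
when $X$ is irreducible of dimension $m$ and degree $d\ge2$, and that for $d\ge6$ at most $O(d^7)$ components have dimension $mb$. The latter bound improves to $O(d^4)$ for $b\ge7$.

This leaves open the number of components in degrees $2\le d\le5$, and its true size in any degree. It also says nothing about components of smaller dimension. These are described in \cite[\S2.6]{BHV} as difficult to access, and an example there shows that they can be exponentially numerous. In this article we address all three questions.

\subsection{Main results}
We begin with the exact number of components of dimension $mb$.

\begin{maintheorem}\label{thm:top}
Let $X\subset\PP^n$ be an irreducible projective variety of dimension $m\ge1$ and degree $d\ge2$ over $\CC(t)$. Let $b\ge1$, and let $\nu$ be the number of irreducible components of $X(b)$ of dimension $mb$. If $X$ is not defined over $\CC$, then $\nu=0$. If $X$ is defined over $\CC$, the following hold.
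\begin{enumerate}
\item Let $d\ge3$. Then $\nu=1$ if $b=1$, or if $m\ge2$ and $X$ contains infinitely many linear spaces of dimension $m-1$. Otherwise $\nu=0$.
\item Let $X$ be a quadric of rank $\rho$. Then $\nu=1$ if $\rho\ge5$, $\nu=b$ if $\rho=4$, and $\nu=\lceil b/2\rceil$ if $\rho=3$ and $m\ge2$. For a conic, $\nu=1$ if $b$ is odd and $\nu=0$ if $b$ is even.
\end{enumerate}
\end{maintheorem}

Thus a bound independent of $b$ exists exactly when $d\ge3$. For $b=2$ and $X$ defined over $\CC$, the theorem amounts to Segre's description of the varieties with many lines \cite{Seg}. Our main result treats all remaining components.

\begin{maintheorem}\label{thm:all}
Let $X\subset\PP^n$ be an irreducible projective variety of dimension $m\ge1$ and degree $d\ge3$ over $\CC(t)$. For all $b,c\ge1$, the number of irreducible components of $X(b)$ of dimension $mb-c$ is at most
\[
C^c\,d^{1+\lceil c/b\rceil},
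\]
where $C$ depends only on $\min(m,c)$.
\end{maintheorem}

For fixed $c$ and all $b\ge c$ the bound is $O_c(d^2)$, uniformly in $b$, $m$ and $n$. The power of $d$ is attained for every $c\le(m-1)b$ and for $c=mb$ (Example \ref{ex:degree}). The factor $C^c$ cannot be made subexponential in $c$, and $C$ cannot be an absolute constant (Examples \ref{ex:exp} and \ref{ex:dim}). We do not determine the best value of $C$.

Giving a component $Z$ the weight $q^{\dim Z}$, as one would when counting points over a field with $q$ elements, we obtain a form of dimension growth that involves the whole of $X(b)$.

\begin{corollary}\label{cor:sum}
For $X$ as in Theorem \ref{thm:all} there is $C=C(m)$ such that for all $b\ge1$ and all real $q\ge2Cd^{1/b}$,
\[
\sum_{Z}q^{\dim Z}\le q^{mb}+2Cd^2q^{mb-1},
\]
where $Z$ runs over all irreducible components of $X(b)$.
\end{corollary}

The main input is the following theorem, valid in every degree. For an affine variety $X$, the set $X(b)$ consists of the points whose coordinates are polynomials of degree less than $b$.

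\begin{maintheorem}[B\'ezout theorem for $X(b)$]\label{thm:bezout}
Let $X\subset\AA^N$ be an affine variety of pure dimension $\mu$ and degree $d$ over $\CC(t)$. For $b\ge1$ and $\kappa\ge0$, the number of irreducible components of $X(b)$ of dimension $\mu b-\kappa$ is at most
\[
A^b\,d^{1+\lfloor\kappa/b\rfloor},
\]
where $A$ depends only on $\min(\mu,\kappa)$. In particular, if $X$ is projective of pure dimension $m$ and degree $d$, then $X(b)$ has at most $A(m)^b\,d^{m+1}$ irreducible components in total.
\end{maintheorem}

For a hypersurface, the usual B\'ezout inequality applied to the coefficient equations gives $d^{b+\kappa}$. For quadrics, Theorem \ref{thm:bezout} is the only bound we prove below the top dimension.

We do not use the determinant method. To prove Theorem \ref{thm:bezout} we sort the components of $X(b)$ by their Zariski closures in $X$, and trap these closures by a flecnode construction. This idea goes back to Salmon and was generalized by Guth and Zahl \cite{GZ}. Our bound on orders of contact is an analogue of Landsberg's for lines \cite{Lan1}. Degree-free bounds for curves through a general point, which correspond to Proposition \ref{prop:step}(1), are due to Landsberg \cite{Lan2} and Hwang \cite{Hwa}. Weighted B\'ezout counts in jet spaces appear in work of Binyamini \cite{Bin}. Our control of defining equations through Hilbert functions follows Chardin--Philippon \cite{CP} and Walsh \cite{Wal}.

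Theorem \ref{thm:bezout} suffices when $c\ge b/3$. For smaller $c$ we show that every component comes from a family of linear spaces of height at most $3c$. Here we bound dimensions by pseudo-effective thresholds, as in the work of Lehmann, Tanimoto and Riedl on geometric Manin's conjecture \cite{LT,LRT}, and apply H\"oring's adjunction theorem \cite{Hor}. This also reproves $\dim X(b)\le mb$, and sharpens the bound for surfaces in \cite[Thm.\,5]{BHV} to $b+1$ (Corollary \ref{cor:open}).

\subsection*{Structure of the paper}
Section \ref{sec:prelim} fixes notation and contains the examples. In Section \ref{sec:bezout} we prove Theorem \ref{thm:bezout}. Section \ref{sec:large} describes the components of large dimension. In Section \ref{sec:proofs} we deduce Theorems \ref{thm:top} and \ref{thm:all}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}
Put $K=\CC(t)$, and let $P_b$ be the space of polynomials in $t$ of degree less than $b$. Varieties over $K$ are reduced, and subvarieties are closed unless stated otherwise. Irreducibility is meant over $K$, while degrees are computed over $\overline K$. Since $\overline K\simeq\CC$ as a field, results on complex varieties apply over $\overline K$. We use freely that $\CC^N$, and hence $P_b^N$, is Zariski dense in $\AA^N_K$.

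For $X\subset\AA^N_K$, the set $X(b)=X(K)\cap P_b^N$ is closed in $P_b^N\simeq\AA^{Nb}_\CC$. For $X\subset\PP^n_K$, let $\widehat X$ be the affine cone and let $X[h]$ be the set of points of height exactly $h$. This is the open subset of $\PP(\widehat X(h+1))$ where the coordinates, viewed as binary forms of degree $h$, have no common zero. We give
\[
X(b)=X[0]\cup\dots\cup X[b-1]\subset\PP(P_b^{n+1})
\]
the induced Zariski topology. Every irreducible component of $X(b)$ is then the closure of a component of some $X[h]$. Our upper bounds are proved by counting components of the $X[h]$, so they also hold for the disjoint union.

\begin{definition}
Let $Z$ be an irreducible locally closed subset of $P_b^N$ or of $\PP^n[h]$. The \emph{hull} of $Z$ is the Zariski closure in $\AA^N_K$, respectively $\PP^n_K$, of the set of $K$-points parametrized by $Z$.
\end{definition}

The hull is the closure of the image of $Z_K=Z\times_\CC K$ under evaluation, so it is geometrically irreducible. Suppose that it has dimension $r$. Evaluating at $b$ general values of $t$ gives the trivial bounds (cf.\ \cite[\S2.2]{BHV})
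\begin{equation}\label{eq:trivial}
\dim Z\le rb\ \text{ if }Z\subset P_b^N,\qquad \dim Z\le(r+1)b-1\ \text{ if }Z\subset\PP^n[b-1].
\end{equation}

\subsection{Projections}
We need projections that preserve all components of $X(b)$.

\begin{lemma}\label{lem:proj}
Let $X\subset\AA^N_K$ be irreducible of dimension $\mu$ and degree $d$, and let $b\ge1$. There is an irreducible $X'\subset\AA^{2\mu+2}_K$ of dimension $\mu$ and degree at most $d$ such that $X'(b)$ is homeomorphic to $X(b)$.
\end{lemma}

\begin{proof}
It suffices to lower $N$ by one when $N>2\mu+2$. Let $V$ be the total space of $\cO_{\PP^1}(b-1)^N$, whose space of sections is $P_b^N$, and let $\cX\subset V$ be the closure of $X$. A line in a fibre of $V$ has a direction in $\PP^{N-1}_\CC$. The secant lines to the fibres of $\cX$ give a set of directions of dimension at most $2\mu+1$. The points at infinity of $\cX$ give a set of dimension at most $\mu$. Projection along any other direction is finite and injective on $\cX$. Let $\cX'$ be the image and $X'$ its generic fibre.

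The preimage in $\cX$ of a section of $\cX'$ is a curve mapping finitely and bijectively to $\PP^1$, so it is a section. Hence $X(b)\to X'(b)$ is bijective. It is also a closed map, because evaluation at $b$ distinct points embeds $X(b)$ and $X'(b)$ as closed subsets of products of fibres of $\cX$ and $\cX'$.
\end{proof}

\subsection{Linear spaces}\label{sec:linear}
Let $L\subset\PP^n_K$ be a linear space of dimension $m-1$ whose Pl\"ucker point in $\Gr=\Gr(m,n+1)$ has height $k$. It extends to a subbundle $\bigoplus_{i=1}^m\cO(-s_i)$ of $\cO_{\PP^1}^{n+1}$ with $s_i\ge0$ and $\sum s_i=k$. Therefore
\begin{equation}\label{eq:linear}
\dim\widehat L(b)=\sum_{i=1}^m\max(b-s_i,0).
\end{equation}
This equals $mb-k$ if $k<b$, and it is at most $(m-1)b$ if $k\ge b$.

If $k<b$ and $G\subset\Gr[k]$ is irreducible, the spaces $\widehat L(b)$ with $L\in G$ therefore form a vector bundle over $G$. We write $Z_G\subset\PP(P_b^{n+1})$ for the closure of the union of their projectivizations. It is irreducible, of dimension at most $\dim G+mb-k-1$.

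For $X\subset\PP^n_K$ of dimension $m\ge1$, a \emph{linear divisor} is a linear space of dimension $m-1$ in $X_{\overline K}$. Let $F(X)\subset\Gr$ be the variety of linear divisors. We call a geometrically irreducible $X$ a \emph{scroll} if there is an irreducible curve $\Gamma\subset F(X)_{\overline K}$ such that a general point of $X_{\overline K}$ lies on exactly one member of $\Gamma$. In particular, every geometrically irreducible curve is a scroll.

\subsection{Examples}
The following examples test each factor in Theorem \ref{thm:all}.

\begin{example}\label{ex:degree}
Write $c=(j-1)b+s+1$ with $0\le s<b$, so that $j=\lceil c/b\rceil$. Suppose that $1\le j<m$, or that $j=m$ and $s=b-1$. Let $X\subset\PP^{m+1}_K$ be the irreducible hypersurface
\[
\sum_{i=0}^{j}t^{2dbi}\bigl(x_i^d-t^{sd}x_{j+1}^d\bigr)=0.
\]
At a point of $\widehat X(b)$ every bracket has degree less than $2db$, and so vanishes. Thus $\widehat X(b)$ is the union of the $d^{j+1}$ vector spaces given by $x_i=\zeta_it^sx_{j+1}$ for $0\le i\le j$, where $\zeta_i^d=1$. Each has dimension $(m-j)b+b-s=mb-c+1$, and its general element gives a point of height $b-1$. So $X(b)$ has exactly $d^{1+\lceil c/b\rceil}$ components of dimension $mb-c$.
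\end{example}

\begin{example}\label{ex:exp}
Let $m\ge2$, let $g\in\CC[t]$ be monic and squarefree of degree $k$, and let $X\subset\PP^{m+1}_K$ be given by $x_0x_1^{d-1}=gx_2^d$. Take $b>(d-1)k$. Each of the $2^k$ monic factorizations $g=g_1g_2$ gives a linear divisor $L$ of height at most $(d-1)k$, on which $(x_0,x_1,x_2)$ is proportional to $(g_1,g_2^{d-1},g_2^{d-2})$.

At each root $\alpha$ of $g$, one of $x_0(\alpha)$ and $x_1(\alpha)$ vanishes identically on any given component of $X(b)$. At a general point of $L[b-1]$ exactly one of them vanishes, according to whether $\alpha$ is a root of $g_1$ or of $g_2$. Hence $X(b)$ has at least $2^k$ components of dimension at least $mb-(d-1)k-1$.
\end{example}

\begin{example}\label{ex:dim}
Let $n\ge3$, and let $X\subset\PP^n_K$ be defined by a general form $f$ of bidegree $(n,n)$ on $\PP^1\times\PP^n$. Then $X[0]$ is empty, so $X(2)$ is cut out in $\PP^{2n+1}$ by $2n+1$ equations of degree $n$. For each $z\in\PP^n[1]$ the map $f\mapsto f(t,z(t))\in P_{2n+1}$ is surjective. By Bertini's theorem the intersection is transverse, and it has $n^{2n+1}$ points. Here $d=n$, $m=n-1$ and $c=2m$, so the constant in Theorem \ref{thm:all} must satisfy $C\ge\sqrt{m+1}$ in this case.
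\end{example}

\section{A B\'ezout theorem for points of bounded height}\label{sec:bezout}

In this section we prove Theorem \ref{thm:bezout}. We first work in a fixed affine space and count components according to the dimension of their hull.

\begin{theorem}\label{thm:hull}
For every $N\ge1$ there is a constant $A_0$ with the following property. Let $X\subset\AA^N_K$ be irreducible of dimension $\mu$, and suppose that $X$ is the zero set of polynomials of degree at most $\delta\ge1$. Then for $b\ge1$ and $0\le r_0\le\mu$, at most $A_0^b\,\delta^{\mu-r_0}\deg X$ irreducible components of $X(b)$ have a hull of dimension $r_0$.
\end{theorem}

\subsection{Equations of small degree}
Let $\delta$ be a positive integer. We call an irreducible $Y\subset\AA^N_K$ \emph{$\delta$-isolated} if it is an irreducible component of the zero set of some polynomials of degree at most $\delta$. Let $\HF_Y(s)$ be the dimension of the space of functions on $Y$ given by polynomials of degree at most $s$. The next lemma is of a standard kind (compare \cite{CP}), and we include a proof.

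\begin{lemma}\label{lem:hilbert}
Let $Y\subset\AA^N_K$ be irreducible of dimension $r$.
\begin{enumerate}
\item For $s\ge1$ we have $\HF_Y(s)\le(r+1)s^r\deg Y$.
\item If $Y$ is $\delta$-isolated, there are $g_1,\dots,g_{N-r}\in I(Y)$ of degree at most $N\delta$ whose differentials are independent at the generic point of $Y$.
\item If $Y$ is $\delta$-isolated and $s\ge2N^2\delta$, then $\HF_Y(s)\ge s^r\deg Y/(2^rr!)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a geometric component $Y'$ of $Y$, the $s$-th Veronese image has degree $s^r\deg Y'$ and spans a projective space of dimension $\HF_{Y'}(s)-1$. Degree exceeds codimension in the span, so $\HF_{Y'}(s)\le s^r\deg Y'+r$. Now sum over $Y'$.

(2) We may assume that $r<N$. Let $\mathfrak a\subset\cO_{\PP^N}$ be an ideal generated by forms of degree $\delta$ whose zero set has the closure of $Y$ as a component. Let $\lambda\le N-r$ be its log canonical threshold at the generic point $\eta$ of $Y$, and let $\cJ$ be the multiplier ideal of $\mathfrak a^\lambda$.

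On a log resolution, localized at $\eta$, the ideal $\cJ$ is defined by vanishing to order one along a non-empty set of divisors, all of which lie over $\eta$. Hence $\cJ_\eta$ is the maximal ideal. Nadel vanishing \cite[\S9.4]{Laz} gives $H^i(\cJ(s))=0$ for $i>0$ and $s+N+1>\lambda\delta$. So $\cJ(N\delta)$ is globally generated by Castelnuovo--Mumford regularity. Choose $N-r$ of its sections forming a regular system of parameters at $\eta$.

(3) Take general linear coordinates $(u,y)\in\AA^r\times\AA^{N-r}$. Then $K(Y)/K(u)$ has degree $\deg Y$, and the matrix $(\partial g_i/\partial y_j)$ is invertible at $\eta$. The geometric generic fibre of $u|_Y$ consists of $\deg Y$ points. For one of them, say $p$, write $g_i=\sum_ja_{ij}(y)(y_j-p_j)$ with $\deg a_{ij}<N\delta$. The polynomial $\det(a_{ij})$ is non-zero at $p$ and vanishes at the other points of the fibre.

It follows that $K(Y)$ has a $K(u)$-basis of monomials in $y$ of degree at most $N^2\delta$. Multiplying these by monomials in $u$ gives
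\[
\HF_Y(s)\ge\binom{s-N^2\delta+r}{r}\deg Y\ge\frac{(s/2)^r}{r!}\deg Y.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:isolated}
There is an integer $c_N\ge1$ with the following property. Let $\lambda$ be a positive integer, and let $Y\subset\AA^N_K$ be irreducible with
\[
\deg Y\le\lambda^{\dim Y'-\dim Y}\deg Y'
\]
for all irreducible $Y'\supset Y$. Then $Y$ is $c_N\lambda$-isolated.
\end{lemma}

\begin{proof}
Put $r=\dim Y$, $\beta=2N^2+2^N(N+1)!$ and $s_i=\beta^i\lambda$. Let $V_i$ be the zero set of the polynomials in $I(Y)$ of degree at most $s_i$. Suppose that a component $Y'$ of $V_i$ strictly contains $Y$, and put $r'=\dim Y'$. It is $s_i$-isolated, so for $s=s_{i+1}$ Lemma \ref{lem:hilbert} gives
\[
\HF_{Y'}(s)\ge\frac{s^{r'}\deg Y'}{2^NN!}\ge\frac{(s/\lambda)^{r'-r}}{2^NN!}\,s^r\deg Y>\HF_Y(s).
\]
Hence $Y'\not\subset V_{i+1}$. The largest dimension of a component of $V_i$ containing $Y$ therefore drops at each step until it equals $r$. So $Y$ is a component of $V_N$, and we take $c_N=\beta^N$.
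\end{proof}

\subsection{Orders of contact}
Put $M=N(b-1)$. Taylor expansion,
\[
z(s+\tau)=x+u_1\tau+\dots+u_{b-1}\tau^{b-1},
\]
identifies the pairs $(s,z)\in\AA^1\times P_b^N$ with the triples $(s,x,u)\in\AA^1\times\AA^N\times\AA^M$. Over the generic point of $\AA^1$ we get $(P_b^N)_K\simeq\AA^N_K\times\AA^M_K$. If $\pi$ denotes the first projection, the hull of $Z$ is $\overline{\pi(Z_K)}$.

Give the $N$ coordinates of $u_i$ weight $i$. For $g\in\CC[t,x]$, let $g^{[j]}$ be the coefficient of $\tau^j$ in $g(s+\tau,z(s+\tau))$. It has degree at most $\deg_xg$ in $x$, and weighted degree at most $j$ in $u$.

Let $Y\subset\AA^N_K$ be $\delta$-isolated of dimension $r$. Take $g_1,\dots,g_{N-r}$ as in Lemma \ref{lem:hilbert}(2), scaled to lie in $\CC[t,x]$. Define
\[
E=\{g_i^{[j]}=0\text{ for all $i$ and all }j\le Nb\}\subset Y\times\AA^M_K.
\]
Clearly $Y(b)_K\subset E$. The point of the next lemma is that $Nb$ derivatives suffice over the generic point of $Y$, whatever the degree of $Y$.

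\begin{lemma}\label{lem:contact}
Every irreducible component $W$ of $E$ that dominates $Y$ is contained in $Y(b)_K$.
\end{lemma}

\begin{proof}
We may assume that $r<N$. Let $\cW\subset\AA^1\times P_b^N$ and $\cY\subset\AA^1\times\AA^N$ be the closures of $W$ and $Y$, and put $g=(g_1,\dots,g_{N-r})$. At a general point $(s,z)$ of $\cW$, the map $(s,z)\mapsto(s,z(s))$ is a submersion to $\cY$. Moreover, the matrix $J(t)=\partial_xg(t,z(t))$ has rank $N-r$ at $t=s$. So near $(s,z(s))$ the variety $\cY$ equals $\{g=0\}$ and is smooth over $\AA^1$. It thus suffices to show that $g(t,z(t))=0$ identically on $\cW$.

Suppose not, and let $\nu>Nb$ be the least integer such that $g^{[\nu]}$ is not identically zero on $\cW$. Take the general point $(s,z)$ with $g^{[\nu]}(s,z)\ne0$. Differentiate the identity $g(t,z(t))=\sum_{j\ge\nu}g^{[j]}(s,z)(t-s)^j$ along a tangent vector $(\sigma,v)\in\CC\times P_b^N$ of $\cW$. This gives
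\begin{equation}\label{eq:contact}
J(t)v(t)\equiv-\nu\sigma\,g^{[\nu]}(s,z)\,(t-s)^{\nu-1}\pmod{(t-s)^\nu}.
\end{equation}
By submersivity there are tangent vectors $(1,v_0),(0,v_1),\dots,(0,v_r)$ such that $v_1(s),\dots,v_r(s)$ is a basis of $\ker J(s)$.

Over $R=\CC[[t-s]]$ the map $J:R^N\to R^{N-r}$ is surjective, so we may write $R^N=\ker J\oplus Q$. By \eqref{eq:contact}, the vectors $v_1,\dots,v_r$ are congruent modulo $(t-s)^\nu$ to a basis of $\ker J$, and the $Q$-component of $v_0$ vanishes to order exactly $\nu-1$. Hence $v_0\wedge\dots\wedge v_r$ vanishes to order exactly $\nu-1$ at $t=s$. Its coordinates are polynomials of degree at most $(r+1)(b-1)$. Therefore $\nu\le N(b-1)+1\le Nb$, a contradiction.
\end{proof}

We now bound the degrees of the images of the components of $E$. From here on we put $\Theta=(12N)^{Nb}$.

\begin{lemma}\label{lem:weighted}
For $0\le e\le r$ we have
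\[
\sum_W\deg\overline{\pi(W)}\le\Theta\,(N\delta)^e\deg Y,
\]
where $W$ runs over the components of $E$ with $\dim\overline{\pi(W)}=r-e$.
\end{lemma}

\begin{proof}
Passing to $\overline K$ can only increase the left-hand side. Fix $0\le f\le M$, and consider those $W$ whose general fibre under $\pi$ has dimension $f$. Cut $E$ by $r-e$ general affine hyperplanes in $x$ and by $f$ general affine hyperplanes in $u$. The open part of $W$ lying on no other component contributes a finite set of at least $\deg\overline{\pi(W)}$ points. These points are isolated in the section.

Now substitute $u_{i,l}=a_{i,l}+w_{i,l}^i$, with general constants $a_{i,l}$. Each isolated point has $(b-1)!^N$ preimages. They are isolated solutions of equations of degree at most $N\delta$ in $x$ and at most $Nb$ in $w$, on $Y_0\times\AA^M$. Here $Y_0$ is a linear section of $Y$ of dimension $e$ and degree $\deg Y$. By B\'ezout's inequality for the embedding of $\overline{Y_0}\times\PP^M$ by $\cO(N\delta,Nb)$, the number of such solutions is at most $\binom{e+M}{e}(N\delta)^e(Nb)^M\deg Y$.

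Summing over $f$, we obtain the claimed bound with the constant
\[
(M+1)\binom{e+M}{e}\left(\frac{(Nb)^{b-1}}{(b-1)!}\right)^N\le4^{Nb}(3N)^{Nb}=\Theta.
\]
We used $e+M\le Nb$ and $b^{b-1}/(b-1)!\le3^b$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $Y\subset\AA^N_K$ be irreducible and $\delta$-isolated.
\begin{enumerate}
\item At most $\Theta$ irreducible components of $Y(b)$ have hull $Y$.
\item There are finitely many irreducible $Y_i\subsetneq Y$ such that the hull of every other component lies in some $Y_i$, and such that for each $e\ge1$ the $Y_i$ of codimension $e$ in $Y$ have total degree at most $\Theta(N\delta)^e\deg Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ be a component of $Y(b)$, and let $W$ be a component of $E$ containing $Z_K$. If $W$ dominates $Y$, then $W=Z_K$ by Lemma \ref{lem:contact}, and $Z$ has hull $Y$. Otherwise the hull of $Z$ lies in $\overline{\pi(W)}\ne Y$. Both claims now follow from Lemma \ref{lem:weighted}.
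\end{proof}

\subsection{Counting components}
One cannot simply iterate Proposition \ref{prop:step}, because we have no good bound on the degree in which the $Y_i$ are isolated. We apply it instead to a subvariety on which the hulls are most concentrated.

\begin{proof}[Proof of Theorem \ref{thm:hull}]
For irreducible $Y\subset\AA^N_K$, let $n(Y)$ be the number of components of $X(b)$ whose hull has dimension $r_0$ and lies in $Y$. We may assume that $n(X)>0$. Put
\[
\theta=3Nc_N\Theta,\qquad\lambda_j=\theta^{N+1-j}\delta\quad(1\le j\le N+1),\qquad\Lambda_r=\prod_{j=r_0+1}^r\lambda_j,
\]
and for $\dim Y\ge r_0$ put
\[
\varphi(Y)=\frac{n(Y)}{\Lambda_{\dim Y}\deg Y}.
\]
Since $n$ takes finitely many values and degrees are positive integers, $\varphi$ attains its maximum. Let $Y$ be a maximizer and $r=\dim Y$. We claim that $r=r_0$.

Suppose that $r>r_0$. If $Y'\supset Y$ is irreducible of dimension $r'$, then $n(Y')\ge n(Y)$. By maximality,
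\[
\deg Y\le(\Lambda_{r'}/\Lambda_r)\deg Y'\le\lambda_{r+1}^{r'-r}\deg Y'.
\]
Lemma \ref{lem:isolated} shows that $Y$ is $c_N\lambda_{r+1}$-isolated.

The hulls counted by $n(Y)$ are therefore covered by irreducible $Y_i\subsetneq Y$ such that those of codimension $e$ have total degree at most $\Theta(Nc_N\lambda_{r+1})^e\deg Y$. Indeed, if $Y\subset X$ then the components counted by $n(Y)$ are components of $Y(b)$, and Proposition \ref{prop:step}(2) applies. If $Y\not\subset X$, we intersect $Y$ with an equation of $X$ of degree at most $\delta\le\lambda_{r+1}$ that does not vanish on $Y$.

Using $\varphi(Y_i)\le\varphi(Y)$ and $\Lambda_{r-e}\le\Lambda_r(\theta\lambda_{r+1})^{-e}$, we find
\begin{align*}
n(Y)\le\sum_in(Y_i)&\le\varphi(Y)\sum_{e=1}^{r-r_0}\Lambda_{r-e}\,\Theta(Nc_N\lambda_{r+1})^e\deg Y\\
&\le n(Y)\sum_{e\ge1}\Theta(3\Theta)^{-e}\le\frac{n(Y)}2.
\end{align*}
This contradiction proves the claim.

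So $Y$ is itself a hull, and in particular $Y\subset X$. Proposition \ref{prop:step}(1) gives $\varphi(Y)\le\Theta$. Hence $\varphi(X)\le\Theta$, and
\[
n(X)\le\Theta\,\theta^{N^2}\delta^{\mu-r_0}\deg X.
\]
Finally, $\Theta\,\theta^{N^2}\le A_0^b$ for some $A_0$ depending only on $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bezout}]
The bound is superadditive in $d$, so we may assume that $X$ is irreducible. We first obtain a constant depending on $\mu$. By Lemma \ref{lem:proj} we may take $N=2\mu+2$. A variety of degree $d$ is the zero set of polynomials of degree at most $d$. By \eqref{eq:trivial}, a component of dimension $\mu b-\kappa$ has a hull of dimension at least $\mu-\lfloor\kappa/b\rfloor$. Theorem \ref{thm:hull} now gives the bound with $A=(\mu+1)A_0$.

Next suppose that $j=\mu-\kappa>0$. We reduce to dimension $\kappa$. Let $Z$ be a component of dimension $\mu b-\kappa$. A general linear map $\AA^N\to\AA^\mu$ defined over $\CC$ is finite on $X$, so the image of $Z$ in $P_b^\mu$ has codimension $\kappa$. After omitting a suitable $\kappa$ of the $\mu b$ coefficients, the others are algebraically independent on this image. The omitted coefficients belong to at most $\kappa$ of the $\mu$ polynomials. Hence some linear map $\ell:\AA^N\to\AA^j$ over $\CC$ induces a dominant map $Z\to P_b^j$. Surjectivity of the differential at a smooth point is an open condition on $\ell$, so one $\ell$ works for all such $Z$.

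For general $a\in P_b^j$, the variety $X_a=X\cap\ell^{-1}(a)$ has pure dimension $\kappa$ and degree at most $d$, and $X_a(b)$ is the fibre of $X(b)$ over $a$. The part of $Z$ lying on no other component meets this fibre in a non-empty open subset of pure dimension $\kappa b-\kappa$. So distinct $Z$ give distinct components of $X_a(b)$ of this dimension, and we apply the first case to $X_a$.

For projective $X$, each component of $X[h]$ gives a component of $\widehat X(h+1)$ of positive dimension. For these we have $\kappa<(m+1)(h+1)$, so the exponent of $d$ is at most $m+1$. Summing over $\kappa$ and $h<b$ costs a factor of at most $(m+1)b^2$, which we absorb into $A(m)^b$.
\end{proof}

\section{Components of large dimension}\label{sec:large}

We write $H$ for the pull-back of the hyperplane class of $\PP^n$ to any variety mapping to $\PP^n$.

\subsection{Families of sections}
We use two results from birational geometry. The first is due to H\"oring \cite[Prop.\,1.3]{Hor}; see also \cite[Thm.\,5.1, Prop.\,3.5]{And}. Two polarized varieties are called birationally equivalent if their line bundles agree on a common birational model.

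\begin{theorem}\label{thm:adjunction}
Let $\widetilde Y$ be a resolution of a geometrically irreducible variety $Y\subset\PP^n_K$ of dimension $r\ge2$ and degree at least $2$. Then $K_{\widetilde Y}+rH$ is pseudo-effective. If $K_{\widetilde Y}+(r-1)H$ is not pseudo-effective, then over $\overline K$ the pair $(\widetilde Y,H)$ is birationally equivalent to a quadric, to a generalized cone over the Veronese surface, or to a $\PP^{r-1}$-bundle over a smooth curve with a line bundle of degree one on the fibres.
\end{theorem}

In the first case $\deg Y=2$. In the second case $\deg Y=4$ and $K_{\widetilde Y}+(r-\frac12)H$ is pseudo-effective, since the cone is terminal with canonical class $-(r-\frac12)H$. In the third case the map to $\PP^n$ descends to the bundle and embeds its fibres linearly, so $Y$ is a scroll. If $r=1$, then $Y$ is a scroll and $K_{\widetilde Y}+H$ has non-negative degree.

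The second result is twisted weak positivity over $\PP^1$.

\begin{theorem}[{\cite[Thm.\,4.13]{Cam}, \cite[Thm.\,1.1]{Fuj}}]\label{thm:wp}
Let $f:\cY\to\PP^1$ be a surjective morphism from a smooth complex projective variety, and let $(\cY,\Delta)$ be a log canonical pair. If $l\ge1$ and $l\Delta$ is integral, then $f_*\cO(l(K_{\cY/\PP^1}+\Delta))$ has no summand of negative degree.
\end{theorem}

By a \emph{model} of $Y\subset\PP^n_K$ we mean a smooth complex projective variety $\cY$ with a morphism to $\PP^1\times\PP^n$, whose generic fibre over $\PP^1$ maps birationally onto $Y$.

\begin{lemma}\label{lem:free}
Let $Z\subset\PP^n[h]$ be irreducible, with hull $Y$ of dimension $r$, and let $\cY$ be a model of $Y$. A dense open subset of $Z$ lifts to a family of sections $\sigma$ of $\cY\to\PP^1$ that dominates $\cY$. We have $H\cdot\sigma=h$ and
\[
\dim Z\le-K_{\cY/\PP^1}\cdot\sigma+r.
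\]
\end{lemma}

\begin{proof}
We may assume that $Z$ is smooth. Evaluation gives a dominant rational map $Z\times\PP^1\dashrightarrow\cY$. Its indeterminacy locus has codimension at least two, so it disappears after shrinking $Z$. By generic smoothness, the normal bundle $\mathcal N$ of a general $\sigma$ is generically generated by global sections. So its summands have non-negative degree, and $h^0(\mathcal N)=\deg\mathcal N+r$. Finally, $Z$ injects into the scheme of sections, whose tangent space at $\sigma$ is $H^0(\mathcal N)$.
\end{proof}

\begin{proposition}\label{prop:threshold}
Let $Z\subset\PP^n[h]$ be irreducible, with hull $Y$ of dimension $r\ge1$. Suppose that $K_{\widetilde Y}+aH$ is pseudo-effective on a resolution $\widetilde Y$, where $a\ge0$ is rational. Then
\[
\dim Z\le ah+r.
\]
The inequality is strict if $a>0$ and $Y$ is not defined over $\CC$.
\end{proposition}

\begin{proof}
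Take a model $\cY$ with generic fibre $\widetilde Y$, and let $\Phi$ be the class of a fibre. Suppose first that $a>0$ and $Y$ is not defined over $\CC$. Then the image of $\cY$ in $\PP^n$ has dimension $r+1$, so $H$ is big. Hence there are rational numbers $0<\eta<a$ and $\epsilon>0$, and an effective $\Delta_0\sim_\QQ\eta H-\epsilon\Phi$, such that $(\cY,\Delta_0)$ is klt. In the other cases put $\eta=\epsilon=0$ and $\Delta_0=0$.

Let $a'>a$ be rational. Since $H$ is base point free, Bertini's theorem gives a klt pair $(\cY,\Delta)$ with $\Delta\sim_\QQ a'H-\epsilon\Phi$. The divisor $K_\cY+\Delta$ is big on the generic fibre. So for sufficiently divisible $l$ the sheaf in Theorem \ref{thm:wp} is non-zero, and therefore has a non-zero section. The corresponding effective divisor does not contain a general $\sigma$ from Lemma \ref{lem:free}. Thus $-K_{\cY/\PP^1}\cdot\sigma\le a'h-\epsilon$. Let $a'$ tend to $a$.
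\end{proof}

\begin{corollary}\label{cor:dim}
Let $X\subset\PP^n_K$ be irreducible of dimension $m\ge1$ and degree $d\ge2$. Then $\dim X[b-1]\le mb$, and the inequality is strict unless $X$ is defined over $\CC$.
\end{corollary}

\begin{proof}
A component whose hull is not $X$ has dimension at most $mb-1$ by \eqref{eq:trivial}. If the hull is $X$, apply Proposition \ref{prop:threshold} with $a=m$.
\end{proof}

\begin{corollary}\label{cor:open}
Let $X\subset\PP^n_K$ be irreducible of dimension $m\ge2$ and degree $d\ge3$, and let $U$ be the complement of the union of its linear divisors. Then $\dim U(b)\le(m-1)b+1$ if $d\ne4$, and $\dim U(b)\le(m-\frac12)b+\frac12$ if $d=4$.
\end{corollary}

\begin{proof}
Let $Z$ be a component of $U[h]$ with $h<b$, and let $Y$ be its hull. If $\dim Y\le m-2$, use \eqref{eq:trivial}. If $\dim Y=m-1$, then $Y$ is not linear, and we apply Corollary \ref{cor:dim} to $Y$. If $Y=X$, then $X$ is not a scroll because $U$ is non-empty. Proposition \ref{prop:threshold} then applies with $a=m-1$, or with $a=m-\frac12$ if $d=4$.
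\end{proof}

\subsection{Scrolls}
We first check that a scroll of degree at least $3$ has a single ruling.

\begin{lemma}\label{lem:scroll}
Let $X$ be a scroll of degree $d\ge3$, with curve $\Gamma$. Then $\Gamma$ has Pl\"ucker degree $d$, and at most $d^2$ linear divisors do not belong to $\Gamma$. In particular, $\Gamma$ is the only irreducible curve in $F(X)_{\overline K}$, and it is defined over $K$.
\end{lemma}

\begin{proof}
We work over $\overline K$ and may assume that $m\ge2$. Let $\widetilde X$ be the tautological $\PP^{m-1}$-bundle over the normalization of $\Gamma$, and let $\Phi$ be the class of a fibre. The map $\widetilde X\to X$ is birational, so $\deg\Gamma=H^m=d$.

Fewer than $d^2$ linear divisors lie in the singular locus of $X$, since they give distinct singular points of a general curve section. Let $L\notin\Gamma$ be any other linear divisor. The map $\widetilde X\to X$ is an isomorphism over the generic point of $L$. The strict transform $\widetilde L$ is not a fibre, so it meets a general fibre in a reduced divisor. This divisor is a hyperplane, because $L$ is linear. Hence $\widetilde L\equiv H+\beta\Phi$, and $H^{m-1}\cdot\widetilde L=1$ gives $\beta=1-d$. Two distinct such divisors would satisfy $H^{m-2}\cdot\widetilde L\cdot\widetilde L'=2-d<0$, which is impossible since $H$ is nef.
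\end{proof}

\begin{proposition}\label{prop:structure}
Let $X\subset\PP^n_K$ be irreducible of dimension $m\ge1$ and degree $d\ge3$. Let $b\ge2$ and $0\le c<b/3$, and let $Z$ be a component of $X[b-1]$ of dimension $mb-c$. Then $\overline Z=Z_G$ for some $k\le3c$ and some irreducible component $G$ of $F(X)[k]$. If $c=0$, then $X$ is a scroll.
\end{proposition}

\begin{proof}
The closure $\overline Z$ is a component of $\PP(\widehat X(b))$, and every $Z_G$ is an irreducible subset of this space. So it suffices to find $G$ with $Z\subset Z_G$. Let $Y$ be the hull of $Z$. Since $\dim Z>(m-1)b$, the bound \eqref{eq:trivial} gives $\dim Y\ge m-1$.

Suppose that $\dim Y=m-1$. Then $c\ge1$ by \eqref{eq:trivial}, and $m\ge2$ because $Z$ is not a point. Corollary \ref{cor:dim} shows that $Y$ is linear. As $\dim\widehat Y(b)\ge mb-c+1$, formula \eqref{eq:linear} shows that $Y$ has height $k<c$. Take for $G$ a component of $F(X)[k]$ containing $Y$.

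Now suppose that $Y=X$. Since $c\le(b-1)/3<(b-1)/2$, we have
\[
\dim Z>(m-\tfrac12)(b-1)+m.
\]
By Proposition \ref{prop:threshold}, the class $K_{\widetilde X}+(m-\frac12)H$ is not pseudo-effective. Hence $X$ is a scroll, by Theorem \ref{thm:adjunction} and the remarks following it.

Let $\cG$ be a model of the curve $\Gamma$ in its Pl\"ucker embedding. Let $\cS$ be the pull-back to $\cG$ of the tautological subbundle, let $D=-c_1(\cS)$ be the Pl\"ucker class, and let $\Phi$ be the class of a fibre of $\cG\to\PP^1$. The bundle of lines $p:\cY=\PP(\cS)\to\cG$ is a model of $X$, with $K_{\cY/\cG}=-mH+p^*D$.

Take $\sigma$ as in Lemma \ref{lem:free}, and put $\gamma=p\circ\sigma$ and $k=D\cdot\gamma$. By adjunction, $-K_{\cG/\PP^1}\cdot\gamma=\gamma^2$. Since $(D-d\gamma)\cdot\Phi=0$, the Hodge index theorem gives $(D-d\gamma)^2\le0$. As $D^2\ge0$, it follows that $\gamma^2\le2k/d$. Lemma \ref{lem:free} now yields
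\[
mb-c\le m(b-1)-k+\frac{2k}{d}+m\le mb-\frac k3.
\]
Thus $k\le3c<b$. The sections $\gamma$ define a morphism from a dense open subset of $Z$ to $F(X)[k]$. If $G$ is a component containing its image, then $Z\subset Z_G$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:top}]
By Corollary \ref{cor:dim}, the components of $X(b)$ of dimension $mb$ correspond to those of $X[b-1]$, and there are none unless $X$ is defined over $\CC$. Assume that it is.

(1) For $b=1$ we have $X(1)=X(\CC)$, so let $b\ge2$. Suppose that $Z$ is a component of dimension $mb$. By Proposition \ref{prop:structure}, $X$ is a scroll and $\overline Z=Z_G$ for a component $G$ of $F(X)[0]=F(X)(\CC)$. We must have $m\ge2$, since for $m=1$ the set $Z_G$ consists of multiples of constant vectors. Also $\dim G\ge1$, because $\dim Z_G\le\dim G+mb-1$. By Lemma \ref{lem:scroll} there is only one such $G$, so $Z$ is unique.

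Conversely, let $m\ge2$ and let $G\subset F(X)(\CC)$ be an irreducible curve. Then $Z_G$ contains infinitely many linear spaces $\PP(\widehat L(b))$ of dimension $mb-1$, each of which meets $X[b-1]$. Hence $\dim X[b-1]\ge mb$.

(2) Write $\widehat X=\widehat Q\times\AA^{m+2-\rho}$, where $Q\subset\PP^{\rho-1}$ is a smooth quadric over $\CC$ and $\rho\ge3$. Since $Q$ is homogeneous, $Q[k]$ is empty or smooth of pure dimension $(\rho-2)(k+1)$. It is non-empty and irreducible for $\rho\ge5$ by \cite{Tho,KP}. For $\rho=4$ it has $k+1$ components, indexed by bidegrees. For $\rho=3$ it is irreducible if $k$ is even and empty if $k$ is odd.

A non-zero element of $\widehat Q(b)$ is the product of a representative of a unique point of some $Q[k]$, with $k<b$, and a non-zero element of $P_{b-k}$. So the components of the $Q[k]$ give disjoint irreducible strata of $\PP(\widehat X(b))$, of dimension
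\[
mb-(\rho-3)(b-1-k).
\]
The complement of these strata has dimension less than $mb$. A stratum meets $X[b-1]$ if and only if $k=b-1$ or $\rho<m+2$. Counting such strata of dimension $mb$ gives the stated values.
\end{proof}

\begin{lemma}\label{lem:fano}
There is an absolute constant $C_0$ such that, for every irreducible $X\subset\PP^n_K$ of dimension $m\ge1$ and degree $d\ge3$, the set $F(X)[k]$ has at most $C_0^{k+1}d^2$ irreducible components.
\end{lemma}

\begin{proof}
Suppose that $X$ is not geometrically irreducible. A linear divisor defined over $K$ lies on all geometric components of $X$, so it is a component of the intersection of two of them. By B\'ezout's inequality there are at most $d^2$ such divisors.

If $X$ is a scroll, combine Lemma \ref{lem:scroll} with Theorem \ref{thm:bezout} for the curve $\Gamma$.

In the remaining case $m\ge2$, and we show that $X$ has $O(d^2)$ linear divisors in all. Using an isomorphism $\overline K\simeq\CC$, regard $X_{\overline K}$ as a complex variety, and let $X_1$ be its base change to $K$. It is not a scroll, so $\dim X_1[1]\le2m-1$ by Corollary \ref{cor:dim} and Proposition \ref{prop:structure}. Each complex linear divisor $L$ therefore gives its own component $\widehat L(2)$ of $\widehat X_1(2)$, of dimension $2m=2(m+1)-2$. Theorem \ref{thm:bezout} with $\kappa=b=2$ bounds their number by $O(d^2)$, with an absolute constant.
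\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We may take all constants to be non-decreasing in their parameters, and we may assume that $c\le mb$. We first count the components of $X[b-1]$ of dimension $mb-c$.

If $3c<b$, then Proposition \ref{prop:structure} and Lemma \ref{lem:fano} bound their number by
\[
\sum_{k\le3c}C_0^{k+1}d^2\le C^cd^2,
\]
with $C$ absolute.

If $b\le3c$, we apply Theorem \ref{thm:bezout} to $\widehat X$, with $\mu=m+1$ and $\kappa=b+c-1$. Then $\lfloor\kappa/b\rfloor=\lceil c/b\rceil$ and $\min(\mu,\kappa)\le4\min(m,c)$. The number is therefore at most $A^{3c}d^{1+\lceil c/b\rceil}$, where $A$ depends only on $\min(m,c)$.

Finally, a component of $X(b)$ of dimension $mb-c$ comes from a component of $X[b'-1]$ of dimension $mb'-c'$, for some $1\le b'\le b$ and $c'=c-m(b-b')$. By Corollary \ref{cor:dim} we have $c'\ge0$, so there are at most $c+1$ choices of $b'$. Moreover $c'\le c$ and
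\[
\frac{c'}{b'}=m-\frac{mb-c}{b'}\le\frac cb.
\]
We apply the bound just proved when $c'\ge1$, and Theorem \ref{thm:top} when $c'=0$. The factor $c+1\le2^c$ is absorbed by enlarging $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sum}]
The components of dimension $mb$ contribute at most $q^{mb}$, by Theorem \ref{thm:top}. Since $\lceil c/b\rceil\le1+(c-1)/b$, Theorem \ref{thm:all} bounds the contribution of the others by
\[
Cd^2q^{mb-1}\sum_{c\ge1}\left(\frac{Cd^{1/b}}{q}\right)^{c-1}\le2Cd^2q^{mb-1}.\qedhere
\]
\end{proof}

\end{document}
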